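# ROTATING AND MODULATED ROTATING CELLULAR FLAMES: EXISTENCE AND STABILITY IN THE DIFFUSIONAL THERMAL MODEL

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We study a cylindrical premixed flame fed by a line source, with Arrhenius kinetics and Lewis number $Le<1$. Computations of Bayliss, Matkowsky and Riecke showed that a stationary four cell flame begins to rotate at an infinite-period bifurcation. We prove that this transition occurs for every number $k$ of cells when the activation energy is large but finite. It originates in a $k:2k$ resonance, whose location is given to leading order by an algebraic equation. We also prove that the traveling waves (TWs) undergo a Hopf bifurcation to modulated traveling waves (MTWs) with all cells in phase, a branch which was sought but not found in the computations. For $k=1$ we obtain asymptotically stable TWs and MTWs on open sets of parameters. No spectral or nondegeneracy condition is assumed.

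**1. INTRODUCTION.** When the deficient component of a combustible mixture diffuses sufficiently faster than heat, a smooth flame breaks into cells [15]. In experiments on circular burners, rings of cells lose their reflection symmetry and rotate, either rigidly or with a periodic modulation of shape and speed [12].

The diffusional thermal model [17] accounts for the appearance of cells. For a cylindrical flame around a line source, the onset of stationary cells was analyzed in the limit of infinite activation energy in [10,16]. Bayliss, Matkowsky and Riecke [5] continued a four cell flame numerically at finite activation energy. As $Le$ decreased they found a parity-breaking bifurcation to TWs, several kinds of MTWs, and apparent chaos. They proposed that the TWs come from the interaction of modes 4 and 8, but did not derive the amplitude equations from the model. They also left open whether the model has MTWs whose cells all oscillate in phase, as they appear to do in [12].

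The amplitude equations for such an interaction are well understood [3,9,19]. They have been applied to the Kuramoto–Sivashinsky equation [4] and to a phenomenological burner model [18]. Rigorous results for flame models include the high activation energy limit of planar flames [6], the bifurcation of steady cellular flames from them [11], and the instability of planar flame sheets [8]. Planar pulsations for stepwise kinetics [7] and steadily propagating fronts of geometric models [2] have also been established. To our knowledge, neither rotating nor modulated rotating cellular flames have been proved to exist in the Arrhenius model.

In this paper we give such a proof, for the equations and boundary conditions used in [5]. There are three new ingredients. First, we show that the cylindrical flame sheet has no oscillatory instability for $Le<1$, and we find its resonant coefficients in closed form. Second, we prove that the reduced equations of the Arrhenius model converge to those of the flame sheet. Third, we show that for $k=1$ the slow response of the burned gas dominates the cubic terms and stabilizes the waves.

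Section 2 contains the model and Section 3 the results. We analyze the flame sheet in Section 4, finite activation energy in Section 5, and the bifurcations in Section 6.

**2. MATHEMATICAL MODEL.** The reduced temperature $\Theta$ and the concentration $C$ satisfy, in polar coordinates $(r,\psi)$,

$$\Theta_t=\Delta\Theta-\frac{\kappa\Theta_r}{r}+W,\qquad C_t=\frac{\Delta C}{Le}-\frac{\kappa C_r}{r}-W,\tag{1}$$

$$W=\frac{Z^2}{2Le}Ce^{E},\qquad E=\frac{Z(\Theta-1)}{\sigma+(1-\sigma)\Theta}.$$

Here $2\pi\kappa$ is the source strength, $Z$ the Zeldovich number, and $\sigma\in(0,1)$ the ratio of unburned to burned temperature. As in the computations of [5], we impose

$$(\Theta,C)=(0,1)\ \text{ at } r=r_1,\qquad (\Theta,C)=(1,0)\ \text{ at } r=r_2.\tag{2}$$

We introduce

$$x=\ln r,\quad \beta=\frac Z2\Big(\frac1{Le}-1\Big),\quad P=\frac Z2\Big(\Theta+\frac C{Le}-1\Big),\quad b=\kappa Le,\quad \Phi=\frac{Z^2}{2}r^2Ce^E .$$

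Decreasing $Le$ means increasing $\beta$. With $\nabla=(\partial_x,\partial_\psi)$, (1) becomes

$$Le\,r^2C_t+bC_x=\nabla^2C-\Phi,\qquad (r^2\partial_t+\kappa\partial_x)(P-\beta C)=\nabla^2P,\tag{3}$$

with $(C,P)=(1,\beta)$ at $x_1=\ln r_1$ and $(0,0)$ at $x_2=\ln r_2$. Note that $Z(\Theta-1)=2P-(Z+2\beta)C$. Hence $\Phi_P=2\varpi\Phi$, where $\varpi=(\sigma+(1-\sigma)\Theta)^{-2}$.

The *flame sheet problem* [17] is the formal limit $Z\to\infty$. Ahead of a front, $r^2C_t+\kappa C_x=\nabla^2C$. On and behind the front, $C=0$. The equation for $P$ holds everywhere, and on the front

$$\mathcal R\equiv x+P-\ln|\nabla C|=0.\tag{4}$$

For a stationary circular front $x=x_0$, put $\xi=x-x_0$ and $\ell=x_0-x_1$. Integration gives $-C_x=h_-e^{\kappa\xi}$ ahead of the front, and

$$h_-=\frac{\kappa}{1-e^{-\kappa\ell}},\qquad P(x_0)=\frac{\beta\kappa\ell}{e^{\kappa\ell}-1}\,\frac{1-e^{\kappa(x_0-x_2)}}{1-e^{\kappa(x_1-x_2)}},\qquad x_0=\ln h_--P(x_0).\tag{5}$$

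Since $0\le P(x_0)\le\beta$, every solution has $x_0\ge\ln\kappa-\beta$. On that range the last relation is a contraction if $r_1$ is small. Thus, for $r_1$ small and $r_2$ large, $x_0$ is unique. As $r_1\to0$ we have $x_0\to\ln\kappa$, $h_-\to\kappa$ and $P(x_0),P'(x_0)\to0$. These are the values in the *whole plane*, $r_1=0$, $r_2=\infty$.

**3. RESULTS.** A $k$ cell flame is a solution of least angular period $2\pi/k$. A TW is stationary in a uniformly rotating frame. An MTW is time periodic in such a frame and is not a TW. Define

$$\gamma_n=\sqrt{\kappa^2/4+n^2},\qquad q_n=\gamma_n-\frac\kappa2,\qquad \beta_n(\kappa)=\frac{4\gamma_n^2(1+q_n)}{\kappa^2q_n},$$

and let $\kappa_k$ be the unique positive root of

$$\kappa^2=4q_{2k}\big(k^2+q_k(1+q_{2k})\big).\tag{6}$$

**Theorem.** *Fix $k\ge1$ and $\sigma\in(0,1)$. Take $r_1$ sufficiently small and $r_2$ sufficiently large, and then $Z$ sufficiently large. There is a point $(\kappa_*,\beta_*)$ near which (1)–(2) has the solutions listed below. This point tends to $(\kappa_k,\beta_k(\kappa_k))$ as $Z\to\infty$ and then $r_1\to0$, $r_2\to\infty$.*

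*(a) For each $\kappa$ slightly below $\kappa_*$, a branch $S_k$ of stationary, reflection symmetric $k$ cell flames leaves the axisymmetric flame as $Le$ decreases. It ends on a branch $S_{2k}$ of $2k$ cell flames.*

*(b) There is a family of $k$ cell TWs without reflection symmetry, parametrized by a small amplitude $\delta>0$ and an angle $0<\theta<\pi$. Their angular speed is*

$$|\Omega|=\frac{\delta\sin\theta}{\sqrt2\,k}\,(1+O(\delta)).$$

*For each $\kappa$ slightly below $\kappa_*$, the family contains a curve which bifurcates from an interior point of $S_k$. The period of rotation tends to infinity at that point.*

*(c) At $\theta_H(\delta)=\pi/2+O(\delta)$ the TWs undergo a Hopf bifurcation, with frequency $2\sqrt3\,k|\Omega|(1+O(\delta))$. It produces $k$ cell MTWs with all cells in phase.*

*(d) If $k=1$, the TWs with $0<\theta<\theta_H$ are orbitally asymptotically stable. There is also a nonempty open set of $(\kappa,Le)$ on which an orbitally asymptotically stable MTW exists. No symmetry is imposed on the perturbations. If $k\ge2$, the solutions in (a)–(c) are linearly unstable, through the angular mode $k+1$.*

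Equation (6) gives $\kappa_1\approx2.7$, $\kappa_4\approx16.2$, and $\kappa_k\sim(2k)^{4/3}$ for large $k$. The value $\kappa=14.8$ used in [5] lies a little below $\kappa_4$. Parts (a) and (b) give the order of transitions computed there. Part (d) is consistent with the observation that the four cell TW is unstable at onset and evolves to five cells. For $k=4$, part (c) supplies the "quarter period" MTW that was sought in [5].

The theorem is local and gives no explicit threshold for $Z$, so it does not certify the computations at $Z=7.7$. It also does not treat the MTWs with unequal cells, or the quasiperiodically modulated and chaotic states, reported in [5].

**4. ANALYSIS OF THE FLAME SHEET.** We displace the front by $fe^{\lambda t+in\psi}$ and write $\gamma=\gamma_n$. Let $U$ and $\tilde U$ solve

$$U''=(\gamma^2+\lambda r^2)U$$

for $\xi<0$ and $\xi>0$, respectively. They equal 1 at $\xi=0$ and vanish at $x_1$ and $x_2$, respectively (in the whole plane they decay). Put

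$$m=U'(0),\qquad \tilde m=-\tilde U'(0),\qquad T=\int_{\xi<0}\Big(\lambda r^2+\frac{\kappa^2}2\Big)U^2\,d\xi .$$

The perturbation of $C$ is $C_1=h_-fe^{\kappa\xi/2}U$ ahead of the front and zero behind it. The perturbation $Q$ of $P$ satisfies

$$-Q''+\kappa Q'+(n^2+\lambda r^2)Q=\beta(\lambda r^2C_1+\kappa C_1')$$

in the sense of distributions. Testing with $e^{-\kappa\xi/2}U$, continued by $e^{-\kappa\xi/2}\tilde U$, gives $(m+\tilde m)Q(x_0)=\beta h_-f(T-\kappa/2)$. The linear part of $\mathcal R$ is therefore $D_n(\lambda)f$, where

$$D_n(\lambda)=m+1-\frac\kappa2+P'(x_0)+\beta h_-\frac{T-\kappa/2}{m+\tilde m}.\tag{7}$$

For $\operatorname{Re}\lambda\ge0$ we use the identity

$$U'\bar U(\xi)=\int^{\xi}\big(|U'|^2+(\gamma^2+\lambda r^2)|U|^2\big).\tag{8}$$

It gives $\operatorname{Re}(U'/U)\ge\gamma$, so that $|U|e^{-\gamma\xi}$ is nondecreasing. Similarly $|\tilde U|\le e^{-\gamma\xi}$. Both $m$ and $\tilde m$ have real part at least $\gamma$, and their imaginary parts have the sign of $\operatorname{Im}\lambda$.

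**Lemma 1.** *In the whole plane, with $\kappa,\beta>0$, $D_n$ has at most one zero in $\operatorname{Re}\lambda\ge0$. That zero is real, and there is none if $D_n(0)>0$. If $D_n(0)=0$, then $D_n'(0)>0$.*

*Proof.* We first show that $\operatorname{Im}T\ge0$ for $\lambda=i\omega$, $\omega>0$. Let $m(\xi)=U'/U$, so that $m'=\gamma^2+\lambda r^2-m^2$. From $m(0)=\int(m^2+\gamma^2+\lambda r^2)U^2$ we obtain

$$T=\frac{m(0)}2+\Big(\frac{\kappa^2}2-\gamma^2\Big)\int U^2+\frac12\int m'U^2.\tag{9}$$

Let $j(\xi)=|U|^2\operatorname{Im}m=\omega\int^\xi r^2|U|^2$. The monotonicity of $|U|e^{-\gamma\xi}$ gives $j'\ge(2\gamma+2)j$, hence $\int j\le j(0)/(2\gamma+2)$. Next, $(m'U^2)'=2\lambda r^2U^2$, hence $|m'U^2|\le2j$. Finally, $|\arg U(\xi)|\le\int_\xi^0\operatorname{Im}m$, so that

$$\Big|\operatorname{Im}\int U^2\Big|\le2\int\operatorname{Im}m(\xi)\Big(\int^\xi|U|^2\Big)d\xi\le\frac1\gamma\int j .$$

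Inserting these bounds in (9) and using $\gamma\ge\kappa/2$, we find

$$\operatorname{Im}T\ge j(0)\,\frac{\gamma^2-|\kappa^2/2-\gamma^2|}{2\gamma(\gamma+1)}\ge0 .$$

Now $T=O(1+|\lambda|)$, and $T$ is real for $\lambda\ge0$. By the Phragmén–Lindelöf principle, $\operatorname{Im}T\ge0$ in the whole first quadrant. In particular $T'\ge0$ for $\lambda\ge0$. Consider

$$(m+\tilde m)D_n=(m+1-\kappa/2)(m+\tilde m)+\beta\kappa(T-\kappa/2).$$

If $\operatorname{Im}\lambda>0$, both factors of the first product lie in the open first quadrant. The right side then has positive imaginary part. For $\lambda\ge0$ it has positive derivative. ∎

At $\lambda=0$ we have $m=\tilde m=\gamma$ and $T=\kappa^2/(4\gamma)$. Thus

$$D_n(0)=1+q_n-R_n,\qquad R_n=\frac{\beta\kappa^2q_n}{4\gamma_n^2}.$$

Hence $D_0(0)=1$, and for $n\ge1$, $D_n(0)$ has the sign of $\beta_n-\beta$. The curves $\beta=\beta_n$ are the cellular thresholds (cf. [10,16]). The expression

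$$\kappa^2\beta_n=4q_n^2+4(\kappa+1)q_n+\kappa^2+4\kappa+\kappa^2/q_n$$

is strictly convex in $q_n$. Write $q=q_k$ and $q'=q_{2k}$. Since $q(q+\kappa)=k^2$,

$$\kappa^2qq'(\beta_{2k}-\beta_k)=(q'-q)\big[4q'(k^2+q(1+q'))-\kappa^2\big].\tag{10}$$

The bracket is positive at $\kappa=0$, has negative derivative, and tends to $-\infty$. It therefore has a unique, simple root $\kappa_k$. By convexity, at $(\kappa_k,\beta_k)$ we have $D_n(0)<0$ for $k<n<2k$, and $D_n(0)>0$ for $0\le n<k$ and $n>2k$.

Let $A$ and $B$ be the coefficients of $e^{ik\psi}$ and $e^{2ik\psi}$ in the displacement $f$ of the front. We expand the solution as a formal series in $A$, $B$, their conjugates and the parameter increments. At each order, the front condition in mode $n\neq \pm k,\pm2k$ determines a coefficient of $f$, since $D_n(0)\ne0$. In the critical modes it determines a coefficient of $\dot A$ or $\dot B$, since $D_n'(0)\neq0$. The result is

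$$\begin{aligned}\dot A&=\mu_1A+c_1\bar AB+A(e_{11}|A|^2+e_{12}|B|^2)+\cdots,\\ \dot B&=\mu_2B+c_2A^2+B(e_{21}|A|^2+e_{22}|B|^2)+\cdots.\end{aligned}\tag{11}$$

Here $c_j=-\rho_j/D_{jk}'(0)$, where $\rho_1\bar AB$ and $\rho_2A^2$ are the quadratic terms of $\mathcal R$ in modes $k$ and $2k$ for a stationary front.

We compute $\rho_j$ by testing against exponential solutions, a device used for water waves in [1]. Put $\Theta=1-C$, $S=P-\beta C$, and $\kappa M=|\nabla C|(1+f_\psi^2)^{1/2}$ on the front. Then

$$(\kappa\partial_x-\nabla^2)\Theta=\kappa M\,\delta(\xi-f),\qquad(\kappa\partial_x-\nabla^2)S=-\beta\nabla^2\Theta .$$

The function $\zeta=e^{q_n\xi-in\psi}$ satisfies $(\kappa\partial_x+\nabla^2)\zeta=0$ and $(\kappa\partial_x+\nabla^2)(\xi\zeta)=2\gamma_n\zeta$. Let $\langle\cdot\rangle$ denote the mean over $\psi$. Testing the first equation with $\zeta$ and with $\xi\zeta$ gives, for $n\ne0$,

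$$\langle M\zeta\rangle_{\xi=f}=0,\qquad \kappa\langle Mf\zeta\rangle_{\xi=f}=-2\gamma_n\int\langle\Theta\zeta\rangle\,d\xi,$$

while $\langle M\rangle=1$. Behind the front $S=\sum S_ne^{-q_n\xi+in\psi}$. Testing the second equation with $\zeta$ gives $S_0=0$ and $2\gamma_nS_n=\beta\kappa q_n\int\langle\Theta\zeta\rangle$. Thus $S_n=-R_n\langle Mf\zeta\rangle_{\xi=f}$.

Let $\hat q$ and $\hat R$ be the Fourier multipliers $q_n$ and $R_n$. To second order, on the front,

$$M=1-\hat qf+\hat q(f\hat qf)-\tfrac12\hat q^2(f^2),\qquad S=-\hat Rf-\hat R\big(\hat q(f^2)-f\hat qf\big)+f\hat q\hat Rf .$$

We insert these in $\mathcal R=f+S-\ln M+\frac12\ln(1+f_\psi^2)$ and use $R_k=1+q$, $R_{2k}=1+q'$. This gives

$$\rho_1=2k^2+q'(q+q'+2),\qquad \rho_2=-(q'-2q)-\tfrac12(q'^2-3q^2+k^2).\tag{12}$$

Since $q'(q'+\kappa)=4q(q+\kappa)$, we have $q'>2q$. Therefore $\rho_1>0>\rho_2$ for every $k$.

We now return to the annulus.

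**Lemma 2.** *For $r_1$ small and $r_2$ large, the flame sheet problem has a parameter point near $(\kappa_k,\beta_k)$ with the following properties.*

*(P1) For $n\in k\mathbb Z$, the only eigenvalues with $\operatorname{Re}\lambda\ge0$ are simple zero eigenvalues in the modes $\pm k,\pm2k$. If $k\ge2$, mode $k+1$ has a positive eigenvalue.*

*(P2) $\partial_\beta\mu_1>0$, $\partial_\beta\mu_2>0$, and $d\mu_2/d\kappa>0$ along the curve $\mu_1=0$.*

*(P3) $c_1c_2<0$, so that $A$ and $B$ can be scaled to make $c_1=1$, $c_2=-1$.*

*(P4) If $k=1$, then after this scaling $e_{11}=-K+O(1)$, $e_{12}=K+O(1)$ and $e_{21},e_{22}=O(1)$, where $K\to+\infty$ as $r_2\to\infty$.*

*Proof.* Let $\operatorname{Re}\lambda\ge0$. By (8), $|m+\tilde m|\ge|m|\ge|\lambda|\int r^2|U|^2$. The last term of (7) is thus bounded independently of $\lambda$, $n$ and the annulus. Also, (8) and the trace inequality on $-1<\xi<0$ show that $|m|\to\infty$ as $|\lambda|+n^2\to\infty$. Hence all zeros lie in a fixed bounded set of $(\lambda,n)$, and $D_n\to+\infty$ as $\lambda\to+\infty$.

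On that bounded set, the bounds $|U|,|\tilde U|\le e^{-\gamma|\xi|}$ imply that $D_n$ converges uniformly to its whole plane value. The same holds for $D_n'$ when $n\ne0$, because $\partial_\lambda\tilde m=\int r^2\tilde U^2$ and $\gamma>1$.

For stationary fronts, the Taylor coefficients of $C$ and $P$ are combinations of $e^{(\kappa/2\pm\gamma_n)\xi}$ and their products with $\xi$. The conditions at $x_1$ and $x_2$ add exponentially small multiples of the exponential that is absent in the whole plane. So the stationary expansion of $\mathcal R$ converges, together with its parameter derivatives.

The transversal crossing (10) therefore persists, and (P2) and (P3) follow from (10) and (12). For $n=k,2k$ we have $\operatorname{Re}D_n'>0$ on a fixed half disc about $0$, which excludes other zeros there. Lemma 1 gives the rest of (P1).

For (P4), observe that each time derivative raises the order of a term by one. At third order, the equations for modes 1 and 2 thus involve stationary quantities, first $\lambda$-derivatives in modes 1 and 2, and the terms $\frac12D_1''(0)\ddot A$ and $\frac12D_2''(0)\ddot B$. All but these last two stay bounded, by the convergence just shown.

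In $D_n''(0)$, the only quantity that can be unbounded is $\partial_\lambda^2\tilde m=2\int r^2\tilde U\,\partial_\lambda\tilde U$. By (7), it enters with a factor that tends to a positive limit. By the maximum principle, the integrand lies between $0$ and its whole plane limit, which is

$$-\frac{\kappa^4}{2(\gamma-1)}\,e^{(2-2\gamma)\xi}(e^{2\xi}-1)$$

up to the bounded factor $(e^{x_0}/\kappa)^4$. Thus $D_n''(0)$ stays bounded if $\gamma_n>2$, and tends to $-\infty$ if $\gamma_n<2$.

We always have $\gamma_2>2$. For $k=1$ the bracket in (10) is negative at $\kappa=3$, so $\kappa_1<3$ and $\gamma_1<2$. Put $K=-D_1''(0)/(2D_1'(0))$. The unbounded part of $\dot A$ is then $K\frac{d}{dt}(\bar AB)=KA(|B|^2-|A|^2)$. ∎

**5. FINITE ACTIVATION ENERGY.** We now fix the annulus and transfer (P1)–(P4) to (3). The parameters $p=(\kappa,\beta)$ range over a small closed disc about the point of Lemma 2. Limits are taken along arbitrary sequences with $Z\to\infty$ and $p$ convergent, and so are uniform in $p$. The constants $c>0$, and those implied by $\lesssim$, do not depend on $Z$.

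For an axisymmetric stationary solution $(C_0,P_0)$ with reaction term $\Phi_0$, put

$$h=-C_0',\qquad H=e^{-bx}h,\qquad a=hH,$$

so that

$$H'/H=-\Phi_0/h,\qquad a'=ba-2H\Phi_0.\tag{13}$$

The next lemma is the cylindrical counterpart of the planar limit in [6].

**Lemma 3.** *There is a solution with $0\le C_0\le1$ and $\Theta\ge0$. Every such solution has the following properties.*

*(i) $C_0$, $P_0$ and $P_0'$ converge uniformly to the flame sheet (5), and $h$ converges locally uniformly away from $x_0$.*

*(ii) $H$ is positive, nonincreasing and bounded. The measure $2H\Phi_0\,dx$ converges to a point mass $a_-=e^{-\kappa x_0}h_-^2$ at $x_0$.*

*(iii) $\Phi_0/h\lesssim Z^2$ everywhere. For each $\epsilon>0$, $\Phi_0/h\gtrsim Z$ on $[x_0+\epsilon,\,x_2-1/Z]$.*

*Proof.* Given a continuous $C$ with values in $[0,1]$, the linear equation for $P$ has a solution bounded in $C^1$, independently of $Z$. Evaluate $\Phi/C$ on this pair, with $\Theta$ replaced by its positive part, and solve the resulting linear equation for $C$. Schauder's theorem gives a fixed point, and the minimum principle gives $\Theta\ge0$.

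We have $H'\le0$, and $H(x_2)>0$ by uniqueness for the initial value problem. With $y=ZC_0$ as integration variable,

$$H(x)^2-H(x_2)^2=\int_0^{ZC_0(x)}r^{2-2b}\,y\,e^{E}\,dy,\qquad -\frac{1+y}{c}\le E\le \frac1c-cy.\tag{14}$$

Since $\int h=1$, it follows that $h$ is bounded. Take a convergent subsequence, and let $x_0$ be the first zero of $\lim C_0$. Ahead of $x_0$ we have $\Phi_0\to0$, so $h\to h_-e^{\kappa\xi}$ with $h_-$ as in (5). If $x_0=x_2$, (14) would give $h_-\ge r_2$, which is false for large $r_2$.

Behind $x_0$ we have $H\to0$ by monotonicity, and then $ZC_0\to0$ by (14). Each level $ZC_0=y>0$ therefore tends to $x_0$. Dominated convergence in (14) gives $h_-=e^{x_0+P(x_0)}$ and (ii). Since (5) has only one solution, (i) follows.

Monotonicity of $H$ gives $(x_2-x)H(x_2)\lesssim C_0(x)\lesssim h(x)$. The second inequality proves the first bound in (iii). On $[x_0+\epsilon,x_2-1/Z]$, the first inequality and (14) give $h\lesssim ZC_0$, while $\Phi_0\gtrsim Z^2C_0$. ∎

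We next use the level curves of $C$ as coordinates. Put

$$x=X+F(X,\psi,t),\qquad C=C_0(X),\qquad P=P_0(X)+s,\qquad \Gamma=\frac{1+F_\psi^2}{1+F_X}.$$

With test functions $H(X)g$ and $V$, the weak form of (3) is

$$\iint\Big\{a\big[(Le\,r^2F_t-b)g-\Gamma g_X+F_\psi g_\psi\big]+H\Phi_0\Big[\Gamma+(1+F_X)\frac{\Phi}{\Phi_0}\Big]g\Big\}=0,\tag{15}$$

$$\begin{aligned}\iint\Big\{&\big[r^2\big((1+F_X)s_t-(P_X+\beta h)F_t\big)+\kappa(P_X+\beta h)\big]V\\&+(\Gamma P_X-F_\psi s_\psi)V_X+\big((1+F_X)s_\psi-F_\psi P_X\big)V_\psi\Big\}=0.\end{aligned}\tag{16}$$

The Taylor coefficients of $\Phi/\Phi_0$ with respect to $F$, $s$ and $\beta$ converge uniformly in $X$. At $x_0$ their limits are those of $e^{2F+2s}$. The only singular coefficient left is the measure $H\Phi_0$.

Let $Q=s-P_0'F$. Linearization in the mode $e^{\lambda t+in\psi}$, with forcing terms $z_i$ added, gives

$$\begin{aligned}\big(a(F'-z_1)\big)'&=a\big[(n^2+Le\,\lambda r^2)F+z_2\big]+2H\Phi_0(F+\varpi s+z_3),\\ Q'&=\kappa(Q-\beta hF)+Y+z_4,\\ Y'&=n^2Q+\lambda r^2(Q-\beta hF)+z_5.\end{aligned}\tag{17}$$

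The corresponding perturbation of $(C,P)$ is $(hF,Q)$. We call the forcing *regular* if $z_1,z_3,z_4$ are continuous and converge uniformly, while $z_2,z_5$ are bounded and converge almost everywhere. Let

$$\Lambda(x)=\int_x^{x_2}a^{-1}\Big/\int_{x_1}^{x_2}a^{-1}.$$

**Lemma 4.** *Let the forcing be regular, and prescribe $F=Q=0$, $F'-z_1=\alpha_1\Lambda'$, $Y=\alpha_2$ at $x_2$. Then $F,Q,Y$ are bounded, $|F'|\lesssim Z^2$, and $F$ and $s$ converge in $C^1_{\rm loc}[x_1,x_2)$, locally uniformly in $\lambda$. The limit solves (17) with $2H\Phi_0$ replaced by its limiting point mass, and*

$$F'-z_1+F+s+z_3=0\quad\text{for }x_0\le x<x_2.\tag{18}$$

*Proof.* The first equation is equivalent to

$$F'=z_1+\alpha_1\Lambda'-\frac1{a(x)}\int_x^{x_2}\Big\{a\big[(n^2+Le\,\lambda r^2)F+z_2\big]+2H\Phi_0(F+\varpi s+z_3)\Big\}.$$

By (13) and the monotonicity of $H$, $\int_x^{x_2}(a+2H\Phi_0)\lesssim a(x)$. Since $0\le\Lambda\le1$, Gronwall's inequality bounds $F$, $Q$, $Y$ and the integral term. By Lemma 3(iii), $|\Lambda'|\lesssim Z^2$, and $\Lambda'\to0$ away from $x_2$. Hence a subsequence converges locally uniformly.

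Ahead of $x_0$, the integral term converges by Lemma 3(ii). For $x_0-\epsilon\le x\le x_2-3\epsilon$, Lemma 3(iii) shows that the weight $a/a(x)$ has mass $O(\epsilon)+o(1)$ on $[x,x_2]$. By (13), the weight $2H\Phi_0/a(x)$ has mass $1+O(\epsilon)+o(1)$, all but $o(1)$ of it in $[x,x+3\epsilon]$. This gives (18) and the uniform convergence of $F'$ across $x_0$.

Since $P_0''=\kappa P_0'+\kappa\beta h$, we have $s'=\kappa s+Y+P_0'F'+z_4$. So $s'$ converges as well. The limiting Volterra system has a unique solution, and therefore the whole sequence converges. ∎

To control high frequencies and remainders we use the energy norm

$$\|(F,Q)\|^2=\int\big\{a(|F'|^2+|F|^2)+|Q'|^2+|Q|^2\big\},\qquad F=Q=0\ \text{ at } x_1,x_2 .$$

Write $\|\cdot\|_a$ for the $L^2$ norm with weight $a$. By (13) and integration by parts,

$$\int H\Phi_0|F|^2\lesssim\|F\|_a(\|F\|_a+\|F'\|_a),\qquad \int H\Phi_0|Q|^2\lesssim\|Q\|_2\|Q'\|_2 .$$

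For $\operatorname{Re}\lambda\ge0$, test the homogeneous system (17) with $(\bar F,\epsilon_0\bar Q)$. Take $\epsilon_0$ small enough to absorb the cross term $\lambda r^2\beta hF\bar Q$. The resulting form $\mathcal B$ satisfies

$$\operatorname{Re}\big[(1-i\operatorname{sgn}\operatorname{Im}\lambda)\mathcal B\big]\ge c\|(F,Q)\|^2+\Big(c(|\lambda|+n^2)-\frac1c\Big)\big(\|F\|_a^2+\|Q\|_2^2\big).\tag{19}$$

Thus all eigenvalues with $\operatorname{Re}\lambda\ge0$ have $|\lambda|+n^2$ bounded, uniformly in $Z$.

The eigenvalues are the zeros of the determinant $d_Z(\lambda,n)$ of the map $(\alpha_1,\alpha_2)\mapsto(F,Q)(x_1)$, counted with multiplicity. By Lemma 4, $d_Z$ converges. At $x_0$, the homogeneous relation (18) is the linearization of (4). The Dirichlet problems used to derive (7) are uniquely solvable in a neighborhood of $\operatorname{Re}\lambda\ge0$. Eliminating them shows that $\lim d_Z$ is $D_n(\lambda)$ times a nonvanishing analytic factor.

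In particular $d_Z(0,0)\ne0$. The solutions of Lemma 3 therefore form a finite covering of the parameter disc, and we choose one smooth sheet. The map $p\mapsto(D_k(0),D_{2k}(0))$ has a nondegenerate zero. By Brouwer degree, $d_Z(0,k)$ and $d_Z(0,2k)$ have a common zero $p_*=(\kappa_*,\beta_*)$ which converges to it. Hurwitz's theorem and (19) now give (P1) at $p_*$.

From here on $p=p_*$, $\lambda=0$ and $n\in k\mathbb Z$. For $n=k,2k$, let $(F_1,Q_1)$ be the null vector with $\int H\Phi_0(F_1-1)=0$. It converges as in Lemma 4. In these modes we *border* (17). That is, we add an unknown multiple $\tau$ of the forcing $z_2=Le\,r^2F_1$, $z_5=r^2(Q_1-\beta hF_1)$, and we impose $\int H\Phi_0F=0$. The limit of the bordered problem is uniquely solvable because $D_n'(0)\ne0$.

**Lemma 5.** *For fixed $n$, the Dirichlet problem for (17), bordered in the critical modes, has an inverse which is bounded from the dual energy norm to the energy norm, uniformly in $Z$.*

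*Proof.* Otherwise there are solutions with $\|(F,Q)\|+|\tau|=1$ whose data tend to zero. Along a subsequence, $\tau$ converges, $Q$ converges weakly in $H^1$, and $F$ converges weakly in $H^1_{\rm loc}[x_1,x_0)$.

Let $x_\epsilon=x_0-\epsilon$. For $x>x_\epsilon$,

$$a(x)|F(x)-F(x_\epsilon)|^2\le a(x)\int_{x_\epsilon}^xa^{-1}.$$

The right side is bounded, and tends to zero for $x>x_0$ by Lemma 3(iii). Hence $\int_{x_\epsilon}^{x_2}a|F|^2\lesssim\epsilon+o(1)$. By (13), integration by parts and the Cauchy–Schwarz inequality,

$$\int_{x_\epsilon}^{x_2}H\Phi_0|F-F(x_\epsilon)|\lesssim\Big(\int_{x_\epsilon}^{x_2}a\Big)^{1/2}\lesssim\epsilon^{1/2}+o(1).$$

We may therefore pass to the limit in the weak form and in the constraint. The limit solves the homogeneous flame sheet problem, so it is zero. Thus $\|F\|_a+\|Q\|_2+|\tau|\to0$. Then (19) gives $\|(F,Q)\|\to0$, a contradiction. ∎

We use the center manifold theorem in the following form [13,14]. Suppose that a semilinear parabolic system has no spectrum in $\operatorname{Re}\lambda\ge0$ except a zero eigenvalue of finite multiplicity. Then it has a locally attracting, parameter dependent center manifold of any prescribed finite smoothness. This manifold inherits the symmetries and determines the stability of the small solutions on it.

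By (P1), the theorem applies to the solutions of (1)–(2) with period $2\pi/k$. It yields equations of the form (11).

**Lemma 6.** *In suitable coordinates, the Taylor coefficients of these equations through third order, in $A$, $B$ and $p-p_*$, converge to those of the flame sheet. Hence (P1)–(P4) hold for (1)–(2) when $Z$ is large.*

*Proof.* We seek $F$, $s$ and the vector field $(\dot A,\dot B)$ as cubic polynomials in $A$, $B$, their conjugates and $p-p_*$, which solve (15)–(16) through third order. Each coefficient satisfies (17) with $\lambda=0$ and a forcing built from lower order coefficients. In the critical modes the problem is the bordered one, and $\tau$ is the new coefficient of the vector field.

Fix a smooth cutoff $\chi$ which equals 1 on a neighborhood of $[x_1,x_0]$ and vanishes near $x_2$. After solving for each coefficient $(F,Q)$, we insert $\chi F$ and $s=Q+P_0'\chi F$ into the expansion. If these converge in $C^1[x_1,x_2]$ up to some order, then (15)–(16) show that the next forcing is regular.

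The conditions at $x_1$, and the constraint if present, form a linear system for $(\alpha_1,\alpha_2)$ or $(\alpha_1,\alpha_2,\tau)$. By Lemma 4 this system converges, and its limit is invertible. By induction, all coefficients converge.

The limits solve (15)–(16) with $2H\Phi_0$ replaced by the point mass. Integration by parts in (15) then gives the equation for $C$ ahead of the front, together with

$$(1+F_X)e^{2F+2s}=\Gamma\quad\text{at }X=x_0 .$$

Since $|\nabla C|^2=h_-^2\Gamma/(1+F_X)$ there, this is (4). The limiting constraints say that $A$ and $B$ are the Fourier coefficients of the front. So the limiting vector field is that of Section 4.

It remains to remove the error made by the cutoff. It arises only where $\chi\ne1$, and there $h=O(e^{-cZ})$ by Lemma 3(iii). As $|F'|\lesssim Z^2$, the error is exponentially small in the dual energy norm.

Keep $F$ fixed, and correct $C$, $P$ and the vector field order by order. Each correction solves the problem of Lemma 5, forced by this error and by terms containing earlier corrections. The derivatives of $\Phi$, and the passage from the energy norm to the $H^1$ norm of $(hF,Q)$, cost only powers of $Z$. All corrections are therefore exponentially small. The corrected expansion solves (3) exactly through third order, so it is the Taylor expansion of a parametrization of the center manifold. ∎

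**6. BIFURCATION ANALYSIS.** We now prove the Theorem. The reduction and the averaging follow [3,19]. We arrange the argument so that (a)–(c) need no information about the cubic terms.

By (P2), $\mu=(\mu_1,\mu_2)$ can replace $p$. By (P3), we may scale $A$ and $B$ so that $c_1=1$ and $c_2=-1$ for all small $\mu$.

*Stationary flames.* For real $A\neq0$ and real $B$, the equilibrium equations are

$$\mu_1+B+O(A^2+B^2)=0,\qquad \mu_2B-A^2+O(A^2|B|+A^4+|B|^3)=0.$$

They are even in $A$. The implicit function theorem, applied to $(A^2,B)$, gives

$$B=-\mu_1(1+O(|\mu|)),\qquad A^2=B\,(\mu_2+O(B^2))(1+O(|\mu|)).$$

Fix $\kappa$ slightly below $\kappa_*$ and increase $\beta$. By (P2), the factor $B$ becomes negative before the factor $\mu_2+O(B^2)$ becomes positive. So $A^2>0$ exactly between these two values of $\beta$. At the first, $A=B=0$. At the second, $A=0$ and $B\neq0$, which is a point of $S_{2k}$. This proves (a).

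*Traveling waves.* Divide $A$, $B$ and $\mu$ by $\delta$, write $\nu=\mu/\delta$, and use the time $\delta t$. Put $N=|A|^2$ and $u+iv=B\bar A^2/|A|^2$. Then

$$\dot N=2N(\nu_1+u)+O(\delta),\qquad \dot u=\nu_2u-N+2v^2+O(\delta),\qquad \dot v=v(\nu_2-2u+O(\delta)),\tag{20}$$

and $\arg A$ changes at the rate $v(1+O(\delta))$. The factors $v$ are forced by the reflection $v\to-v$. Equilibria of (20) with $v\ne0$ are TWs, and they have no axis of symmetry. Periodic orbits with nonconstant $N$ are MTWs.

Set $N=1$, $u=-\varrho\cos\theta$ and $v=\varrho\sin\theta$, and drop the factor $v$ from the last equation. At $\delta=0$ the three equations have the nondegenerate solution

$$\varrho=\frac1{\sqrt2},\qquad\nu_1=\frac{\cos\theta}{\sqrt2},\qquad\nu_2=-\sqrt2\cos\theta .$$

It persists for small $\delta$, uniformly in $\theta$, and is even in $\theta$. At $\theta=0$ it is an interior point of $S_k$.

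By (P2), $\kappa_*-\kappa=\delta(\alpha\cos\theta+O(\delta))$ with $\alpha>0$. For fixed $\kappa$ slightly below $\kappa_*$, this determines $\delta$ as a function of $\theta$ near $0$. The speed vanishes linearly in $\theta$ along the resulting curve. This proves (b).

*Modulated traveling waves.* At $\delta=0$, the characteristic polynomial of (20) at a TW is

$$\lambda(\lambda^2-\nu_2\lambda+2+8v^2).\tag{21}$$

A simple complex pair thus crosses the imaginary axis at $\theta_H=\pi/2+O(\delta)$, with frequency $\sqrt6+O(\delta)$. Its real part is negative for $\theta<\theta_H$.

The zero root prevents a direct use of Hopf's theorem. We therefore seek periodic orbits of frequency $\omega$ on which $N$ has mean 1, and we count $\nu_1$ among the unknowns. At $\theta=\pi/2$, $\delta=0$, the derivative of (20) with respect to $(u,v,\nu_1)$ has determinant $16v^2\neq0$. This solves the equation for the constant Fourier component. By (21), the components with frequency $l\omega$, $|l|\ge2$, can also be solved for.

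The usual Lyapunov–Schmidt reduction leaves one complex equation. After division by the modulation amplitude, it states at zero amplitude that $i\omega$ is an eigenvalue. That eigenvalue has real part $\nu_2/2+O(\delta)$, so the equation determines $(\omega,\nu_2)$ for all small amplitudes. The critical eigenvector has a nonzero $N$ component, so the orbits are MTWs. They have angular period $2\pi/k$ at every instant. This proves (c).

*Stability.* For $k\ge2$, the positive eigenvalue in (P1) gives an exponentially growing solution of the linearized equations about any solution that stays close to the axisymmetric flame. For the rest of the proof let $k=1$, so that the center manifold attracts all nearby solutions. Put

$$I=|A|^2+|B|^2,\qquad J=\operatorname{Im}(B\bar A^2)=Nv .$$

Then

$$\begin{aligned}\dot I&=2N\big[\nu_1+\delta(e_{11}N+e_{12}|B|^2)\big]+2|B|^2\big[\nu_2+\delta(e_{21}N+e_{22}|B|^2)\big]+O(\delta^2),\\ \dot J&=J\big[2\nu_1+\nu_2+\delta(2e_{11}+e_{21})N+\delta(2e_{12}+e_{22})|B|^2+O(\delta^2)\big].\end{aligned}\tag{22}$$

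At a TW the last bracket vanishes. The eigenvector for the small root of (21) is $(4v,0,1)+O(\delta)$. Linearizing the equation for $J$ along it, and using evenness in $v$, we find that this root is

$$\frac{2\delta v^2}{1+4v^2}\big(4e_{11}+2e_{12}+2e_{21}+e_{22}+O(\delta)\big).$$

By (P4), the sum in parentheses is $-2K+O(1)<0$. The TWs with $0<\theta<\theta_H$ are therefore stable.

For the MTWs, put $\nu=\delta\tilde\nu$ and $\eta=J/I^{3/2}$. At $\delta=0$, $I$ and $J$ are conserved, and

$$\dot N^2=4\big(N^2(I-N)-J^2\big),\qquad \ddot N=4IN-6N^2 .$$

The orbits are periodic for $0<\eta<2/\sqrt{27}$. Let $w(\eta)$ be the time average of $N/I$. The second relation shows that $N^2$ has average $\frac23I^2w$. As $N$ is not constant, $w<2/3$. Since $w\to2/3$ as $\eta\to2/\sqrt{27}$, we can fix an $\eta$ with $w'(\eta)>0$.

We average (22) over these orbits and use (P4). Up to terms which are bounded as $K\to\infty$,

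$$\frac1\delta\frac{d\ln I}{dt}=2\Big[\tilde\nu_1w+\tilde\nu_2(1-w)-\frac{KIw}3\Big],\qquad \frac1\delta\frac{d\ln\eta}{dt}=(2-3w)(\tilde\nu_1-\tilde\nu_2+KI).$$

Since $w\ne2/3$, exactly one $\tilde\nu$ makes $(1,\eta)$ an equilibrium of the averaged equations. The Jacobian there, with respect to $(\ln I,\ln\eta)$, is

$$K\begin{pmatrix}-\tfrac23w&-\tfrac83\eta w'\\[2pt] 2-3w&0\end{pmatrix}+O(1).$$

For large $K$ it has negative trace and positive determinant. The return map of (20) is the identity plus $\delta$ times the period times the averaged field, with error $O(\delta^2)$ in $C^1$. For small $\delta$ it therefore has a hyperbolic attracting fixed point. This is a stable MTW, and it persists on an open set of $(\kappa,Le)$. This proves (d) and completes the proof of the Theorem. ∎
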